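# An elementary proof of Evertse's theorem on distances between conjugates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evertse determined the sets of conjugates for which Mahler's root separation exponent can be lowered for the generators of a fixed number field. His proof uses Roth's theorem over number fields and a reduction theorem for binary forms. We give a short, self-contained proof that uses neither. It also improves the constant 135 in his bound to 12.

## 1. Introduction

Let $K$ be a number field of degree $r\ge3$ and discriminant $D_K$, with embeddings $\xi\mapsto\xi_i$ $(1\le i\le r)$ into $\mathbb C$. Suppose $K=\mathbb Q(\alpha)$, and let $a_0>0$ be the leading coefficient of the primitive minimal polynomial of $\alpha$. For $\Sigma\subseteq\{1,\dots,r\}$ with $|\Sigma|\ge2$, put
$$
M(\alpha)=a_0\prod_{i=1}^r\max(1,|\alpha_i|),\qquad
\Pi_\Sigma(\alpha)=\prod_{\{i,j\}\subseteq\Sigma}|\alpha_i-\alpha_j|,\qquad l=r-|\Sigma|.
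$$
Let $\kappa(\Sigma)$ be the infimum of all $\kappa$ such that $\Pi_\Sigma(\alpha)\gg_{K,\kappa}M(\alpha)^{-\kappa}$ for all generators $\alpha$ of $K$. Mahler's discriminant argument [10] gives $\kappa(\Sigma)\le r-1$.

**Theorem 1.**

(i) *If $l=0$, or if $l=1$ and the omitted embedding is real, then $\kappa(\Sigma)=r-1$.*

(ii) *Let $r\ge4$. If $2\le l\le r-2$, or if $l=1$ and the omitted embedding is not real, then*
$$
\kappa(\Sigma)\le r-1-\frac{l^2}{12r}.
$$
*If $|\Sigma|=2$, then moreover $\kappa(\Sigma)\le\frac56(r-1)$.*

### Previous results

Evertse [6, Theorem 1.2] proved this with $135$ in place of $12$. For $|\Sigma|=2$ he had earlier obtained $\frac{41}{42}(r-1)$ [5, Theorem 4]. I know of no better bounds for general $K$, and of no other proof of (ii). Better exponents in special cases, such as normal fields, are due to Mignotte and Payafar [11].

Evertse's proof of (ii) has three stages.

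1. Roth's theorem over number fields gives an inequality for algebraic integers with $a+b=c$.
2. From this he derives the main theorem of [5]: every $\alpha$ is $\mathrm{GL}_2(\mathbb Z)$-equivalent to some $\alpha^*$ with $M(\alpha^*)\ll_K|\operatorname{disc}\alpha|^{21/(r-1)}$.
3. A combinatorial comparison of the conjugates of $\alpha$ and $\alpha^*$ [6, Lemma 3.3] transfers the gain back to $\alpha$.

His proof of (i) also uses Roth's theorem.

### What is new

Stages 2 and 3 are replaced by summing a one-line inequality for cross ratios, (8) below. No reduced representative $\alpha^*$ is needed. This summation loses so little that Roth's theorem can be dropped too: Thue's exponent $5/2$ for three points is enough, and we prove it from scratch in Section 2. Part (i) needs only continued fractions.

Thus the only outside facts used for Theorem 1 are Gauss's lemma, Minkowski's bound for the smallest norm in an ideal, Chebyshev's estimate $\log\operatorname{lcm}(1,\dots,n)=O(n)$, and the basic properties of convergents. As in [6], the implied constant in (ii) is ineffective.

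Section 5 is not needed for Theorem 1. It shows that the same summation turns Roth's theorem into still better constants, and turns Baker-type bounds into a sharper form of Evertse's effective theorem.

### Borrowed ideas

The use of the three-term identity between the determinants $\Delta_{ij}$ below is standard in the study of binary forms of given discriminant [3, 5, 7]. Proposition 3 is a weak form of [5, Lemma 11]. Our proof of it follows Thue's method [13] with classical Padé-type integrals, in the spirit of the treatments of unit equations in [2, 4]. Continued fractions were used for the separation of cubic roots by Schönhage [12].

## 2. Three algebraic integers with sum zero

Let $\mathcal H=\{z\in\mathbb C^3:z_1+z_2+z_3=0\}$ and $\|z\|=\max_j|z_j|$. If no entry of $z$ vanishes, put
$$
u(z)=\log\|z\|,\qquad X(z)=\log\frac{\max_j|z_j|}{\min_j|z_j|}\ge0.
$$
Let $L\subset\mathbb C$ be a number field. A *triple in $L$* is a point $z\in\mathcal H$ whose entries are non-zero algebraic integers of $L$. Write $\mathbb E_\sigma$ for the mean over the embeddings $\sigma:L\to\mathbb C$, and put
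$$
\bar u(z)=\mathbb E_\sigma\, u(\sigma z),\qquad
\bar X(z)=\mathbb E_\sigma\, X(\sigma z),\qquad
\nu(z)=\mathbb E_\sigma\log|\sigma(z_1z_2z_3)|.
$$
These means do not change when $L$ is enlarged. Also $\nu(z)\ge0$, because the norm of $z_1z_2z_3$ is a non-zero rational integer. Our aim is to bound $\bar X$ linearly in terms of $\nu$.

For $z,w\in\mathcal H$, the determinant
$$
[z,w]=z_1w_2-z_2w_1=z_2w_3-z_3w_2=z_3w_1-z_1w_3 \tag{1}
$$
vanishes exactly when $z$ and $w$ are linearly dependent.

**Lemma 2.** *Let $k\ge1$ and $C_k=\operatorname{lcm}(1,\dots,3k+2)$. There are polynomial maps $P^0,P^1:\mathcal H\to\mathcal H$ with integer coefficients such that*

(a) $|P^e_j(z)|\le C_k|z_j|^{2k+1}\|z\|^{k+e}$ *for $e=0,1$ and $j=1,2,3$;*

(b) *$P^0(z)$ and $P^1(z)$ are linearly independent whenever $z_1z_2z_3\ne0$.*

*Proof.* Consider the triangle with vertices $v_0=v_3=0$, $v_1=z_1$, $v_2=z_1+z_2$. Its sides are $v_j-v_{j-1}=z_j$. Put
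$$
f(t)=t(t-v_1)(t-v_2),\qquad P^e_j(z)=C_k\int_{v_{j-1}}^{v_j}t^ef(t)^k\,dt.
$$
For each $e$, these are three forms of degree $3k+1+e$ in $\mathbb Z[z_1,z_2]$ with sum zero. Let $v$ be the vertex opposite the $j$-th side. Substituting $t=v_{j-1}+sz_j$ gives
$$
P^e_j(z)=C_k\,z_j^{2k+1}\int_0^1s^k(s-1)^k(t-v)^kt^e\,ds.
$$
The triangle has diameter $\|z\|$, so $|t|,|t-v|\le\|z\|$. This proves (a).

The same formula shows that $z_j^{2k+1}$ divides $P^e_j$. By (1), it therefore divides the form $[P^0,P^1]$, for each $j$. This form has degree $6k+3$, so
$$
[P^0,P^1]=c\,(z_1z_2z_3)^{2k+1}
$$
for a constant $c$. Take $z=(1,1,-2)$. Then $f^k$ has constant sign on each of $(0,1)$ and $(1,2)$. Hence $P^1_1/P^0_1\in(0,1)$ and $P^1_2/P^0_2\in(1,2)$, these ratios being weighted means of $t$. So $c\neq0$, which proves (b). ∎

**Proposition 3.** *For every number field $L$ and every $V>5$ there is $W\ge0$ such that all triples $z$ in $L$ satisfy*
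$$
\bar X(z)\le V\,(\nu(z)+W). \tag{2}
$$

*Proof.* If three numbers have sum zero, the second largest absolute value is at least half the largest. Averaging over $\sigma$, we get
$$
0\le\nu\le3\bar u-\bar X\le\nu+\log2. \tag{3}
$$
Put $\mu=3V/(V+1)$, so that $5/2<\mu<3$ and $V=\mu/(3-\mu)$. It suffices to prove $\bar X\le\mu\bar u+O(1)$. Indeed, (3) then gives $3\bar X\le\mu(\nu+\bar X)+O(1)$, which is (2).

Suppose instead that $\bar X-\mu\bar u\to\infty$ along a sequence of triples. Since $0\le\bar X\le3\bar u$, we have $\bar u\to\infty$, and the ratios $X(\sigma z)/\bar u(z)$ are bounded. Pass to a subsequence along which, for each $\sigma$,

- a smallest entry of $\sigma z$ always occupies the same position $j(\sigma)$;
- $X(\sigma z)/\bar u(z)$ tends to a limit $\lambda_\sigma$.

Then $\mathbb E_\sigma\lambda_\sigma\ge\mu$.

Take two terms $z,w$ of the sequence and an integer $k\ge1$. By Lemma 2(b), the algebraic integer $\delta=[P^e(z),w]$ is non-zero for some $e\in\{0,1\}$. To estimate $\sigma\delta$, use an expression in (1) that contains the index $j=j(\sigma)$. By Lemma 2(a),
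$$
\begin{aligned}
|\sigma\delta|&\le|P^e_j(\sigma z)|\,\|\sigma w\|+\|P^e(\sigma z)\|\,|\sigma w_j|\\
&\le 2C_k\|\sigma z\|^{3k+1+e}\,\|\sigma w\|\,\exp\bigl(-\min\{(2k+1)X(\sigma z),\,X(\sigma w)\}\bigr).
\end{aligned}
$$
Since $\mathbb E_\sigma\log|\sigma\delta|\ge0$ and $\bar u(z)\ge0$, it follows that
$$
\mathbb E_\sigma\min\{(2k+1)X(\sigma z),\,X(\sigma w)\}\le(3k+2)\bar u(z)+\bar u(w)+\log(2C_k). \tag{4}
$$

Now let $z$ run through the sequence. For each $z$, choose $w$ with $\bar u(w)\ge\bar u(z)^2$, and let $k=\lceil\bar u(w)/(2\bar u(z))\rceil$. Then
$$
k\to\infty,\qquad 2k\,\bar u(z)\sim\bar u(w),\qquad \log(2C_k)=O(k)=o(\bar u(w)).
$$
Dividing (4) by $\bar u(w)$ and passing to the limit gives $\mathbb E_\sigma\lambda_\sigma\le\frac32+1<\mu$, a contradiction. ∎

## 3. Proof of Theorem 1(ii)

For $r\ge4$ and $V\ge1$, define
$$
\theta_l=\frac{l(l-1)}{l(l-1)+V(r-2)(r-3)}\quad(2\le l\le r-2),\qquad\theta_1=\frac{\theta_2}{2}.
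$$
For $2\le l\le r-2$ we have $l^2/2\le l(l-1)\le(r-2)(r-3)<r(r-1)$. Therefore
$$
(r-1)\theta_l\ge\frac{l^2}{2(V+1)r}\quad(1\le l\le r-2),\qquad\theta_{r-2}=\frac1{V+1}, \tag{5}
$$
where the case $l=1$ follows from the case $l=2$.

**Proposition 4.** *Let $V\ge1$ and $W\ge0$. Suppose that (2) holds in every compositum of four conjugates of $K$. If $\Sigma$ is as in Theorem 1(ii), then every generator $\alpha$ of $K$ satisfies*
$$
\Pi_\Sigma(\alpha)\ge \exp\bigl(-r^2(W+1)\bigr)\,|D_K|^{-r/2}\,M(\alpha)^{-(r-1)(1-\theta_l)}.
$$

Proposition 3, applied to the normal closure of $K$, supplies the hypothesis for every $V>5$. Letting $V\to5$ and using (5) gives both bounds of Theorem 1(ii).

*Proof.* **Step 1: the discriminant.** The ideal $\{y\in\mathcal O_K:y\alpha\in\mathcal O_K\}$ has norm $a_0$, by Gauss's lemma. By Minkowski's bound it contains some $y\neq0$ with $|N_{K/\mathbb Q}(y)|\le|D_K|^{1/2}a_0$. Put $x=y\alpha$, and for $i\neq j$ put
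$$
m_i=\max(|x_i|,|y_i|),\qquad \Delta_{ij}=x_iy_j-x_jy_i,
$$
$$
t_{ij}=\log\frac{2m_im_j}{|\Delta_{ij}|}=\log\frac{2\max(1,|\alpha_i|)\max(1,|\alpha_j|)}{|\alpha_i-\alpha_j|}\ge0.
$$
Define
$$
S(\Sigma)=\sum_{\{i,j\}\subseteq\Sigma}t_{ij},\qquad T=\sum_{i<j}t_{ij},\qquad d=\sum_{i<j}\log|\Delta_{ij}|,\qquad\Lambda=T+d+r^2W.
$$
We have $d\ge0$, since $\prod_{i<j}\Delta_{ij}^2$ is a non-zero rational integer. Moreover $T+d=\binom r2\log2+(r-1)\log\prod_im_i$, and $\prod_im_i\le|D_K|^{1/2}M(\alpha)$. Hence
$$
\Lambda\le(r-1)\log M(\alpha)+\tfrac r2\log|D_K|+r^2(W+1).
$$
As $-\log\Pi_\Sigma(\alpha)\le S(\Sigma)$, it is enough to prove
$$
S(\Sigma)\le(1-\theta_l)\Lambda. \tag{6}
$$

**Step 2: the discriminant controls the cross ratios.** For each set $Q=\{i,j,p,q\}$ of four indices, listed in any fixed order, put
$$
z_Q=(\Delta_{ij}\Delta_{pq},\ -\Delta_{ip}\Delta_{jq},\ \Delta_{iq}\Delta_{jp}).
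$$
The entries sum to zero, so (2) applies to $z_Q$. Up to sign, their product is the product of the six $\Delta$'s indexed by the pairs in $Q$. Each pair lies in $N=\binom{r-2}2$ of the sets $Q$.

An automorphism $\sigma$ of the normal closure of $K$ permutes the indices. So it permutes the $z_Q$, up to the order and signs of their entries. Consequently $\sum_Q\bar X(z_Q)=\sum_QX(z_Q)$ and $\sum_Q\nu(z_Q)=Nd$. Summing (2) over the $\binom r4\le r^2N$ sets $Q$ gives
$$
\sum_QX(z_Q)\le VN(d+r^2W). \tag{7}
$$

**Step 3: the case $l\ge2$.** Take $p<q$ in $\Sigma$ and $i<j$ outside $\Sigma$, and let $Q=\{i,j,p,q\}$. The factors $m_i,m_j,m_p,m_q$ cancel in
$$
t_{ij}+t_{pq}-t_{ip}-t_{jq}=\log\left|\frac{\Delta_{ip}\Delta_{jq}}{\Delta_{ij}\Delta_{pq}}\right|\le X(z_Q).
$$
Since $t_{ij}\ge0$, we obtain
$$
t_{pq}\le t_{ip}+t_{jq}+X(z_Q). \tag{8}
$$
Sum (8) over all choices of $p,q,i,j$. Different choices give different sets $Q$. On the left, each pair in $\Sigma$ occurs $\binom l2$ times. On the right, only pairs not contained in $\Sigma$ occur, each at most $N$ times. By (7),
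$$
\binom l2S(\Sigma)\le N\bigl(T-S(\Sigma)\bigr)+VN(d+r^2W)\le VN\bigl(\Lambda-S(\Sigma)\bigr).
$$
This rearranges to (6).

**Step 4: the case $l=1$.** Let $\Sigma'$ be the image of $\Sigma$ under complex conjugation of the embeddings. Then $S(\Sigma')=S(\Sigma)$. The omitted embedding is not real, so $\Sigma\cap\Sigma'$ omits exactly two indices, and Step 3 applies to it. Thus
$$
2S(\Sigma)=S(\Sigma)+S(\Sigma')\le T+S(\Sigma\cap\Sigma')\le\Lambda+(1-\theta_2)\Lambda.
$$
This is (6). ∎

## 4. Proof of Theorem 1(i)

The bound $\kappa(\Sigma)\le r-1$ is the inequality $S(\Sigma)\le T+d$ in the notation of Step 1, which is valid for $r=3$ as well. For the reverse bound, it suffices to find generators $\alpha$ with
$$
M(\alpha)\ll H,\qquad\Pi_\Sigma(\alpha)\ll H^{-(r-1)} \tag{9}
$$
for arbitrarily large $H$.

Fix a generator $\beta$ of $K$ and a form $F(Y,Z)=b_0\prod_i(Y-\beta_iZ)\in\mathbb Z[Y,Z]$ with $b_0>0$. Implied constants may depend on $F$. For integers with $pq'-p'q=\pm1$, the number
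$$
\alpha=\frac{q'\beta-p'}{q\beta-p}
$$
generates $K$. It is a root of $F(p'-pt,\,q'-qt)\in\mathbb Z[t]$, which has degree $r$ and so is an integer multiple of the primitive minimal polynomial. Hence
$$
M(\alpha)\le b_0\prod_i\max(|q\beta_i-p|,|q'\beta_i-p'|).
$$
Also
$$
|\alpha_i-\alpha_j|=\frac{|\beta_i-\beta_j|}{|q\beta_i-p|\,|q\beta_j-p|}.
$$

If $l=0$, take $\alpha=1/(\beta-p)$ with $p\to\infty$, as in [6]. Then $M(\alpha)\ll p^r$ and all distances are $\ll p^{-2}$. So (9) holds with $H=p^r$.

If $l=1$, we may assume that $\Sigma=\{2,\dots,r\}$ and that $\beta_1$ is real. Let $p'/q'$ and $p/q$ be consecutive convergents of $\beta_1$, with $q'\le q$ and $q\to\infty$. Both $|q\beta_1-p|$ and $|q'\beta_1-p'|$ are at most $1/q$. For $i\ge2$ it follows that $|q\beta_i-p|\asymp q$ and $|q'\beta_i-p'|\ll q$. Therefore $M(\alpha)\ll q^{r-2}$ and $\Pi_\Sigma(\alpha)\ll q^{-(r-1)(r-2)}$. So (9) holds with $H=q^{r-2}$.

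This completes the proof of Theorem 1. ∎

*Remark.* For cubic fields one case remains: $\Sigma=\{1,2\}$ with $\alpha_1$ real and $\alpha_3=\overline{\alpha_2}$. Here $\kappa(\Sigma)=2/3$, by the following argument from [6, 11]. We have $2|\alpha_1-\alpha_2|^3\ge\prod_{i<j}|\alpha_i-\alpha_j|\ge a_0^{-2}\ge M(\alpha)^{-2}$, and the numbers $1/(\beta-p)$ show that the exponent is sharp.

## 5. Two complements

Proposition 4 accepts any inequality of the form (2). We now insert two deeper ones from the literature.

### 5.1. Using Roth's theorem

Roth's theorem over $L$ implies $\bar u(z)\le(1+\varepsilon)\nu(z)+O_{L,\varepsilon}(1)$ for all triples in $L$ and every $\varepsilon>0$ [5, Lemma 11]. Since $\bar X\le3\bar u-\nu$ by (3), inequality (2) then holds for every $V>2$. So under the hypotheses of Theorem 1(ii), Proposition 4 and (5) give
$$
\kappa(\Sigma)\le r-1-\frac{l^2}{6r},\qquad\text{and}\qquad\kappa(\Sigma)\le\tfrac23(r-1)\ \text{ if }|\Sigma|=2.
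$$

### 5.2. The effective theorem

**Theorem 5.** *There is an effectively computable absolute constant $c$ with the following property. Let $K$ and $\Sigma$ be as in Theorem 1(ii), and put $E=r^{cr^4}|D_K|^{2r^3}$. Then every generator $\alpha$ of $K$ satisfies*
$$
\Pi_\Sigma(\alpha)\ge\exp(-E)\,M(\alpha)^{-(r-1)+1/E}.
$$

This contains [6, Theorem 1.3], where the constant factor has the same shape and the gain in the exponent is $(c_1r)^{-c_2r^4}|D_K|^{-6r^3}$.

*Proof.* All $O$-constants here are absolute and effective. Let $h$ be the absolute logarithmic height, and let $\log^*=\max(1,\log)$. We use the following facts about a number field $L$ of degree $n\ge2$ with regulator $R$.

- **(A)** Every non-zero $\gamma\in\mathcal O_L$ is a unit times an element of height at most $\frac1n\log|N_{L/\mathbb Q}(\gamma)|+n^{O(n)}R$ [9, Lemma 3].
- **(B)** If $a,b\in L^*$ and $\eta,\eta'$ are units with $a\eta+b\eta'=1$, then $h(\eta),h(\eta')\le n^{O(n)}R(\log^*R)\max(1,h(a),h(b))$. See [9, Theorem 1], restated as Theorem A in [8].
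- **(C)** $R\le|D_L|^{1/2}(\log^*|D_L|)^{n-1}$ [9, (59)].
- **(D)** If $L=L_1L_2$, then $D_L$ divides $D_{L_1}^{[L:L_1]}D_{L_2}^{[L:L_2]}$ [1, Lemma 3.3].

Let $z$ be a triple in $L$. By (A), we can write $z_j=\gamma_j\eta_j$ with units $\eta_j$ and $\sum_jh(\gamma_j)\le\nu(z)+n^{O(n)}R$. Apply (B) to
$$
-\frac{\gamma_1}{\gamma_3}\cdot\frac{\eta_1}{\eta_3}-\frac{\gamma_2}{\gamma_3}\cdot\frac{\eta_2}{\eta_3}=1.
$$
This gives
$$
h(z_1/z_3),\ h(z_2/z_3)\le B\,(\nu(z)+B),\qquad\text{where } B=n^{O(n)}(1+R)\log^*R.
$$
Now $X(z)\le\bigl|\log|z_1/z_3|\bigr|+\bigl|\log|z_2/z_3|\bigr|$, and $\mathbb E_\sigma\bigl|\log|\sigma\gamma|\bigr|\le2h(\gamma)$ for all $\gamma\in L^*$. So (2) holds in $L$ whenever $V,W\ge4B$.

Let $L$ be a compositum of four conjugates of $K$. Then $n\le r(r-1)(r-2)(r-3)$, and (D) gives $|D_L|\le|D_K|^{4n/r}\le|D_K|^{4r^3-2}$. By (C) and the inequality $(\log|D_K|)^n\le n!\,|D_K|$,
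$$
4B\le n^{O(n)}|D_L|^{1/2}(\log^*|D_L|)^n\le r^{O(r^4)}|D_K|^{2r^3}.
$$
Apply Proposition 4 and (5) with $V$ and $W$ equal to this last bound. The theorem follows for sufficiently large $c$. ∎
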